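\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Mx}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\title[A $T(b)$ theorem without tensor products]{A $T(b)$ Theorem on Product Spaces for General Pseudo-accretive Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a bi-parameter $T(b)$ theorem for arbitrary pseudo-accretive functions. They need not be tensor products, and the four functions that test the operator, its adjoint and its two partial adjoints need not be related to each other.
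\end{abstract}

\maketitle

\section{Introduction}

In one parameter, the $T(b)$ theorems of McIntosh and Meyer \cite{MM} and of David, Journ\'e and Semmes \cite{DJS} allow a singular integral to be tested on any sufficiently non-degenerate bounded function. On product spaces the $T(1)$ theorem is due to Journ\'e \cite{Jo}. It was later reworked by Pott and Villarroya \cite{PV}, by Martikainen \cite{Ma}, and, for products of non-doubling measures, by Hyt\"onen and Martikainen \cite{HM}. Ou \cite{Ou} proved a bi-parameter $T(b)$ theorem for two tensor products of pseudo-accretive functions, and Han, Lee and Lin \cite{HLL} proved one for a single tensor product of para-accretive functions. The later results that we know of, such as \cite{CX} and \cite{LLL}, are also confined to tensor products.

Here we remove the tensor product hypothesis altogether. Fix $c_0>0$.

\begin{defn}
A function $b$ on $\R^n\times\R^m$ with $|b|\le 1/c_0$ is \emph{pseudo-accretive} if its average over every axis-parallel rectangle has modulus at least $c_0$. It is \emph{accretive} if $\operatorname{Re}b\ge c_0$.
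\end{defn}

Theorem \ref{main} bounds the norms of $T$ and of its partial adjoint $T_1$ by the kernel constant, a weak boundedness constant, and the product $BMO$ norms of
\[
Tb,\qquad T^*b',\qquad T_1d',\qquad T_1^*d,
\]
where $b,b',d,d'$ are \emph{any} four pseudo-accretive functions. In \cite{Ou} one has $b=b_1\otimes b_2$ and $b'=b_1'\otimes b_2'$, and these determine $d=b_1\otimes b_2'$ and $d'=b_1'\otimes b_2$. Our result seems to be new even for one positive function $b$, where it is a $T(1)$ theorem for a measure $b\,dx$ that is not a product. The testing conditions are also necessary for $T$ and $T_1$ to be bounded.

The earlier proofs use expansions adapted to $b$. These exist because the $b$-adapted expectations in the two variables commute, which fails for general $b$. We proceed differently. Up to a bounded error, $T$ is a sum of dyadic paraproducts and Haar multipliers. This model can be tested not only on functions, but on a space of sequences indexed by rectangles, and that space is stable under multiplication and division by the averages of $b$. We split the model into symmetric and antisymmetric parts in each variable, and choose test sequences that isolate these parts one after another. A separation lemma shows that the remaining interactions are controlled by a power less than one of the a priori norm, so they can be absorbed.

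Perfect dyadic models, and the idea of reaching $T(b)$ through $T(1)$, come from \cite{AHMTT}. The reduction to such a model in one parameter is due to Auscher and Yang \cite{AY}; see also the Haar matrix estimates of \cite{CJS}. The splitting of a perfect kernel into symmetric and antisymmetric parts appears in \cite{Bez}. Lemma \ref{tail} is an argument of Journ\'e \cite{Jo2} and R.~Fefferman \cite{Fe}.

As in \cite{Ou}, and unlike \cite{HLL}, the theorem is an a priori estimate. We assume that $T$ is bounded on $L^2$ and show that its norm is controlled by the other hypotheses. We make the same qualitative assumption on $T_1$, which would otherwise be defined only on sums of tensor products. We do not treat para-accretive functions or more than two parameters.

Section \ref{s:ass} lists the assumptions. Sections \ref{s:model} and \ref{s:proc} construct the model and the test space. The main theorem and the separation lemma are stated in Section \ref{s:main}. The theorem is proved case by case in Sections \ref{s:SA}--\ref{s:SS}, and the lemma in Section \ref{s:sep}.

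\section{Assumptions on the operator}\label{s:ass}

All pairings are bilinear. The partial adjoint is given by
$\pair{T_1(f_1\otimes f_2)}{g_1\otimes g_2}=\pair{T(g_1\otimes f_2)}{f_1\otimes g_2}$.
We assume that $T$ and $T_1$ are bounded on $L^2(\R^n\times\R^m)$ and write
\[
T^{++}=T,\qquad T^{-+}=T_1,\qquad T^{+-}=T_1^*,\qquad T^{--}=T^*.
\]
For each $\eps=(\eps_1,\eps_2)\in\{\pm\}^2$ we fix a pseudo-accretive function $b^\eps$. Implicit constants depend only on $n,m,c_0$ and the exponent $\delta$ below.

\subsection*{Boxes and Carleson sequences}
In each factor fix a dyadic grid in which every bounded set lies in a single cube. Pass from a cube to its children by bisecting one coordinate at a time, and call the cubes and all the intermediate sets \emph{boxes}. A box $I$ has two halves $I_\pm$. Put $r_I=\chi_{I_+}-\chi_{I_-}$ and $\ell(I)=\operatorname{diam}I$.

From now on a \emph{rectangle} is a product $R=I\times J$ of boxes, $r_R=r_I\otimes r_J$, and $\Mx$ is the maximal operator over rectangles, which is bounded on $L^2$. The letter $\Omega$ denotes a finite union of rectangles. A \emph{Haar sum in $\Omega$} is a finite sum $\sum_{R\subset\Omega}x_Rr_R$.

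For sequences indexed by rectangles put $(c,y)=\sum_R|R|c_Ry_R$ and
\[
\|c\|_{11}^2=\sup_\Omega\frac1{|\Omega|}\sum_{R\subset\Omega}|R||c_R|^2,\qquad
\|c\|_{12}^2=\sup_{I_*,J}\frac1{|I_*|}\sum_{I\subset I_*}|I||c_{I\times J}|^2 .
\]
Define $\|c\|_{21}$ symmetrically and $\|c\|_{22}=\sup|c_R|$. These norms decrease when an index increases. Let
\[
\|y\|^*_{pq}=\sup\{(|c|,|y|):\|c\|_{pq}\le1\}.
\]
The dyadic $H^1$--$BMO$ duality \cite{Be,CF} says that
\begin{equation}\label{dual}
\|y\|^*_{11}\approx\Big\|\Big(\sum_R|y_R|^2\chi_R\Big)^{1/2}\Big\|_{L^1}.
\end{equation}
Its one-parameter version, applied for each fixed $J$ or $I$, describes $\|y\|^*_{12}$ and $\|y\|_{21}^*$. Hence finitely supported sequences are dense in $\{\|y\|^*_{pq}<\infty\}$, and the dual of this space is $\{\|c\|_{pq}<\infty\}$.

\subsection*{Calder\'on--Zygmund structure}
A Banach space valued kernel on $\R^n$ is \emph{standard with constant $A$} if $\|K(x,y)\|\le A|x-y|^{-n}$ and
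\[
\|K(x,y)-K(x',y)\|+\|K(y,x)-K(y,x')\|\le A\frac{|x-x'|^\delta}{|x-y|^{n+\delta}}
\]
for $|x-x'|\le|x-y|/2$. We may take $0<\delta\le1/4$. For a one-parameter operator $U$, let $\|U\|_{CZ}$ be its $L^2$ norm plus the constant of its kernel.

We assume that $T$ is in Journ\'e's class. This means that there is a kernel $K_1$ on $\R^n$, with values in the operators on $L^2(\R^m)$ and standard with constant $A$ for the norm $\|\cdot\|_{CZ}$, such that
\[
\pair{T(f_1\otimes f_2)}{g_1\otimes g_2}=\iint f_1(y_1)g_1(x_1)\pair{K_1(x_1,y_1)f_2}{g_2}\,dx_1dy_1
\]
when $f_1,g_1$ have disjoint supports, and that there is a similar kernel $K_2$ in the second variable. The same then holds for each $T^\eps$. These are the full and partial kernel conditions of \cite{Ou} with $C(f_2,g_2)\lesssim\|f_2\|_2\|g_2\|_2$. For tensor products, that bound follows from the one in \cite{Ou} by the one-parameter $T(b)$ theorem; compare \cite{Gr}.

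For $F\supset I$ let $\rho(I,F)=(1+\dist(I,F^c)/\ell(I))^{-\delta}$. We will use two elementary estimates. For a standard kernel or its transpose,
\begin{equation}\label{off}
\int_{F^c}\Big\|\int K(x,y)r_I(y)\,dy\Big\|\,dx\lesssim A|I|\rho(I,F),
\end{equation}
and for a box $Q$,
\begin{equation}\label{geom}
\sum_{I\subset Q,\ \ell(I)=t}|I|\rho(I,Q)^2\lesssim (t/\ell(Q))^{2\delta}|Q|.
\end{equation}

\subsection*{BMO conditions}
The next lemma gives a meaning to $T^\eps b$ for every bounded $b$.

\begin{lem}\label{tail}
Let $S=T^\eps$ and let $g$ be a Haar sum in $\Omega$. Then
\[
\int_{E^c}|Sg|\lesssim A|\Omega|^{1/2}\|g\|_2
\]
when $E$ is any rectangle containing $\Omega$, and also when $E$ is a certain set $\tilde\Omega\supset\Omega$ with $|\tilde\Omega|\lesssim|\Omega|$.
\end{lem}

\begin{proof}
Write $g=\sum_Ir_I\otimes g_I$, and let $E_I$ be the union of the boxes $J$ with $I\times J\subset\Omega$. Splitting $g_I$ into atoms on the maximal such boxes gives $\|Ug_I\|_1\lesssim\|U\|_{CZ}|E_I|^{1/2}\|g_I\|_2$. So if $F$ contains the projection of $\Omega$ to $\R^n$, then \eqref{off} gives
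\begin{equation}\label{strip}
\int_{F^c\times\R^m}|Sg|\lesssim A\Big(\sum_I|I||E_I|\rho(I,F)^2\Big)^{1/2}\|g\|_2 .
\end{equation}
If $F$ is a box, \eqref{geom} gives $\sum_{I\subset I'}|I|\rho(I,F)^2\lesssim|I'|$ for every box $I'\subset F$. Applying this on each slice of $\Omega$, we see that the sum in \eqref{strip} is $\lesssim|\Omega|$. Together with the symmetric estimate, this settles the case of a rectangle.

For a union $U$ of rectangles put $U'=\{\Mx\chi_U>1/2\}$. For $I\times J\subset U$, let $\hat I\supset I$ be the largest box with $\hat I\times J\subset U'$. Journ\'e's covering lemma \cite{Jo2} states that
\[
\sum|I\times J|\,(\ell(I)/\ell(\hat I))^{2\delta}\lesssim|U|,
\]
where the sum is over the rectangles in $U$ that are maximal in the second direction. (Form the sets $E_I$ with $U$. If the $k$th ancestor $I^{(k)}$ is larger than $\hat I$, then half of $J$ lies in $E_I\setminus E_{I^{(k)}}$, and $\sum_I|I||E_I\setminus E_{I^{(k)}}|\le k|U|$.)

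Group the terms of $g$ as $g=\sum g_Q$, over the maximal rectangles $Q=I\times J$ of $\Omega$. Form $\hat I$ with $U=\Omega$, and let $\hat J\supset J$ be the largest box with $\hat I\times\hat J\subset\Omega''$. The union $\tilde\Omega$ of the sets $3\hat I\times3\hat J$ has measure $\lesssim|\Omega|$. By \eqref{strip} and its symmetric version,
\[
\int_{\tilde\Omega^c}|Sg_Q|\lesssim A\Big[\Big(\frac{\ell(I)}{\ell(\hat I)}\Big)^\delta+\Big(\frac{\ell(J)}{\ell(\hat J)}\Big)^\delta\Big]|Q|^{1/2}\|g_Q\|_2 .
\]
Sum by Cauchy--Schwarz. For the first term use the covering lemma in $\Omega$. For the second use its symmetric version in $\Omega'$, noting that $\hat I\times J$ is maximal there in the first direction and that the $Q$ with a given $\hat I\times J$ are disjoint.
\end{proof}

We can thus define $\pair{T^\eps b}{r_R}=\int b\,T^{-\eps}r_R$. Our $BMO$ assumption is
\begin{equation}\label{BMO}
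\big\|\big(|R|^{-1}\pair{T^\eps b^\eps}{r_R}\big)_R\big\|_{11}\le A\qquad\text{for each }\eps .
\end{equation}
The left side is comparable to the dyadic product $BMO$ norm of $T^\eps b^\eps$ for our one grid.

\subsection*{Weak boundedness and diagonal conditions}
For each $\eps$ let $w^\eps$ be either an accretive function or a pseudo-accretive tensor product. We assume that
\begin{equation}\label{WB}
|\pair{T^\eps(b^\eps\chi_{K\times V})}{w^\eps(\varphi\otimes\chi_V)}|+|\pair{T^\eps(b^\eps\chi_{K\times V})}{w^\eps(\chi_K\otimes\psi)}|\le A|K||V|
\end{equation}
for all cubes $K\subset\R^n$, $V\subset\R^m$ and all $|\varphi|\le\chi_K$, $|\psi|\le\chi_V$.

One may always choose $w^\eps=1$. If the $b^\eps$ are accretive, or are tensor products, one may instead choose $w^\eps=b^{-\eps}$. For the four functions of \cite{Ou}, this choice makes \eqref{WB} equivalent to the weak boundedness property and the diagonal $BMO$ conditions assumed there. Indeed, $\varphi$ is a bounded multiple of $\chi_K$ plus a bounded mean zero function divided by $b_1$ (or by $b_1'$), and likewise for $\psi$.

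\begin{lem}\label{unweight}
Under our assumptions, for every rectangle $R=I\times J$ and all $|\varphi|\le\chi_I$, $|\psi|\le\chi_J$,
\[
|\pair{T^\eps(b^\eps\chi_R)}{\varphi\otimes\chi_J}|+|\pair{T^\eps(b^\eps\chi_R)}{\chi_I\otimes\psi}|\lesssim A|R|.
\]
\end{lem}

\begin{proof}
First, \eqref{WB} extends to boxes. A box is a union of boundedly many cubes, and pairings of two different cubes are handled by the size of $K_1$ or $K_2$.

Give $R$ normalized measure, and let $F=\chi_RT^\eps(b^\eps\chi_R)$ and $w=w^\eps$. Let $\Pi$ be the orthogonal projection onto the additive functions $\varphi(x_1)+\psi(x_2)$. By \eqref{BMO} and Lemma \ref{tail}, $\|F-\Pi F\|_2\lesssim A$. Given a bounded additive $v$, it suffices to find an additive $v'$ with $\Pi(wv')=v$ and $\|v'\|_\infty\lesssim\|v\|_\infty$, for then
\[
\pair Fv=\pair F{wv'}-\pair{F-\Pi F}{wv'}=O(A\|v\|_\infty).
\]
Let $\ave\cdot_I$ and $\ave\cdot_J$ denote averages in one variable. If $w=w_1\otimes w_2$, take
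\[
v'=\frac{\ave v_J}{w_1\ave{w_2}_J}+\frac{\ave v_I}{\ave{w_1}_Iw_2}-\frac{\ave v_R}{\ave w_R}.
\]
If $w$ is accretive, the Lax--Milgram lemma gives a solution $v'=\varphi+\psi$ with $\|\varphi\|_2+\|\psi\|_2\lesssim\|v\|_2$. Averaging the equation over $J$ gives $\varphi\ave w_J=\ave v_J-\ave{w\psi}_J$, so $|\varphi|\lesssim\|v\|_\infty$. The same holds for $\psi$.
\end{proof}

\section{Bi-parameter paraproducts}\label{s:model}

From now on we normalize $A=1$ and fix a rectangle $Q_0=I_0\times J_0$. All rectangles are contained in $Q_0$, and no implicit constant depends on $Q_0$.

For a sequence $X$ indexed by boxes, put
\[
\partial X_I=\tfrac12(X_{I_+}-X_{I_-}),\qquad \E X_I=\tfrac12(X_{I_+}+X_{I_-}),\qquad L=\E-1 .
\]
In two variables we write $\partial_i,\E_i,L_i$ and $\partial_{12}=\partial_1\partial_2$. A function $f$ is identified with its sequence of averages $f_I$ or $f_R$, so that $L_if=0$.

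\subsection*{The model in one variable}
Let $U$ be a bounded operator on $L^2(I_0;\mathcal H)$, where $\mathcal H$ is $\C$ or an $L^2$ space. Pairing in the first variable only, define bilinear forms on $\mathcal H$ by
\[
\tau_I=\frac{\pair{Ur_I}{r_I}}{|I|},\qquad a^+_I=\frac{\pair{U\chi_{I_0}}{r_I}}{|I|},\qquad a^-_I=\frac{\pair{Ur_I}{\chi_{I_0}}}{|I|}.
\]
Put $\alpha=(a^++a^-)/2$ and $\kappa=(a^+-a^-)/2$. Transposition in this variable fixes $\tau,\alpha$ and changes the sign of $\kappa$. For step functions let
\[
\Lambda_I(f,g)=|I|\tau_I(f_I,g_I)+\sum_{I'\subset I}|I'|\big[\tau(\partial f,\partial g)+a^+(f,\partial g)+a^-(\partial f,g)\big]_{I'} .
\]

\begin{lem}\label{one}
If $U$ has an operator valued standard kernel with constant $A'$, then $|\pair{Uf}g-\Lambda_I(f,g)|\lesssim A'\|f\|_2\|g\|_2$ for $f,g$ supported in $I$.
\end{lem}

\begin{proof}
Let $f_{-1}=f_I\chi_I$. For $k\ge0$, let $f_k$ be the sum of $\partial f_{I'}r_{I'}$ over the boxes $I'$ lying $k$ generations below $I$, and decompose $g$ in the same way. The term $\pair{Uf_{-1}}{g_{-1}}$ gives the first term of $\Lambda_I$ up to an acceptable error, because $\pair{U\chi_I}{\chi_I}-\pair{Ur_I}{r_I}$ only involves pairings of $I_+$ with $I_-$.

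Let $j\ge\max(k,0)$ and let $I'$ lie $j$ generations below $I$. If $k<j$, let $Q\supset I'$ lie $k+1$ generations below $I$, and put $h=f_k-(f_k)_Q\chi_{I_0}$. If $k=j$, put $Q=I'$ and $h=f_k-\partial f_{I'}r_{I'}$. The subtracted parts, paired with $\partial g_{I'}r_{I'}$ and summed, give exactly the terms with $a^+$ and $\tau$.

The function $h$ vanishes on $Q$ and is constant on boxes comparable to $Q$. Use \eqref{off} near $Q$ and the H\"older condition far from $Q$ to get
\[
|\pair{Uh}{\partial g_{I'}r_{I'}}|\lesssim A'|I'|\rho(I',Q)\|\partial g_{I'}\|\inf_Qf_k^*,
\]
where $f_k^*$ is the Hardy--Littlewood maximal function of $\|f_k\|_{\mathcal H}$. By \eqref{geom}, the sum over $I'$ is $\lesssim A'2^{-\delta(j-k)/n}\|f_k\|_2\|g_j\|_2$, which is summable. The terms with $k>j$ are symmetric and give $a^-$.
\end{proof}

\subsection*{The model in two variables}
For $s,s'\in\{\tau,a^\pm,\alpha,\kappa\}$, let $[ss']_{I\times J}$ be the number obtained from $T$ by applying $s_I$ in the first variable and $s'_J$ in the second. Let $\Lambda^\eps_{I\times J}$ be the form obtained from $T^\eps$ by applying $\Lambda_I$ and $\Lambda_J$. Then
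\begin{equation}\label{approx}
|\pair{T^\eps f}g-\Lambda^\eps_R(f,g)|\lesssim\|f\|_2\|g\|_2\qquad\text{for $f,g$ supported in $R$.}
\end{equation}
To see this, apply Lemma \ref{one} in $x_1$. The kernel in $x_2$ of the resulting form is $\Lambda_I$ applied to the kernel $K_2(x_2,y_2)$ of $T^\eps$. By the scalar case of the lemma, $\Lambda_I$ maps the $CZ$ norm boundedly to the operator norm. So this kernel is standard with constant $\lesssim1$, and the lemma applies again in $x_2$. In particular $\Lambda_R^\eps$ extends to a bounded form on $L^2(R)$, and \eqref{approx} persists.

For bounded $f$, define four sequences by
\[
t^{pq}_\eps(f)_R=|R|^{-1}\Lambda^\eps_R(f,g^{pq}_R),
\]
where $g^{11}_R=r_R$, $g_R^{12}=r_I\otimes\chi_J$, $g_R^{21}=\chi_I\otimes r_J$ and $g_R^{22}=\chi_R$. By definition, $\Lambda_{I_*}(f,r_I)=\Lambda_I(f\chi_I,r_I)$ for $I\subset I_*$. Hence, for a Haar sum $g=\sum x_Rr_R$ in $\Omega\subset E$, and for a finite sum $\varphi=\sum_{I\subset I_*}x_Ir_I$,
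\begin{equation}\label{local}
\begin{split}
(t^{11}_\eps(f),x)&=\Lambda^\eps_{Q_0}(f\chi_E,g),\\
\sum_I|I\times J|\,t_\eps^{12}(f)_{I\times J}\,x_I&=\Lambda^\eps_{I_*\times J}(f,\varphi\otimes\chi_J).
\end{split}
\end{equation}
The quantity that we must estimate is
\[
M=1+\sum_{s,s'\in\{\alpha,\kappa\}}\|[ss']\|_{11}+\sum_{s\in\{\alpha,\kappa\}}\big(\|[s\tau]\|_{12}+\|[\tau s]\|_{21}\big)+\|[\tau\tau]\|_{22}.
\]

We recall the Carleson embeddings
\begin{align}
\big(|c|^2,(\inf\nolimits_R\Mx g)^2\big)&\lesssim\|c\|_{11}^2\|g\|_2^2,\label{F1}\\
\big(|c|^2,|\partial_1g|^2+|\partial_{12}g|^2\big)&\lesssim\|c\|_{21}^2\|g\|_2^2.\label{F2}
\end{align}
The first follows by integrating over the level sets of $\Mx g$. The second is the one-parameter embedding for each fixed $I$, and it has a symmetric version.

\begin{prop}\label{model}
Write $c=[\kappa\kappa]$.
\begin{enumerate}
\item $M<\infty$, and $|\pair{T^\eps f}g|\lesssim M\|f\|_2\|g\|_2$ for Haar sums $f,g$ in $Q_0$.
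\item The norms $\|c\|_{12}$, $\|c\|_{21}$, $\|[\alpha\kappa]\|_{12}$, $\|[\kappa\alpha]\|_{21}$, $\|[\tau\kappa]\|_{22}$ and $\|[\kappa\tau]\|_{22}$ are $\lesssim1$.
\item $\|t^{pq}_\eps(b^\eps)\|_{pq}\lesssim1$ for all $\eps,p,q$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The sequences $t^{pq}_\eps(1)$ are $[a^{\eps_1}a^{\eps_2}]$, $[a^{\eps_1}\tau]$, $[\tau a^{\eps_2}]$ and $[\tau\tau]$. Their norms are $\lesssim1+\|T^\eps\|$ by \eqref{approx} and \eqref{local}. So $M<\infty$.

For Haar sums, $\Lambda^\eps_{Q_0}(f,g)$ consists of nine terms. Up to symmetry they are
\[
([a^+a^+],f\partial_{12}g),\quad([a^+\tau],\partial_2f\,\partial_{12}g),\quad([\tau\tau],\partial_{12}f\,\partial_{12}g),\quad([a^+a^-],\partial_2f\,\partial_1g).
\]
The first three are bounded by Cauchy--Schwarz, \eqref{F1} and \eqref{F2}. For the last, use \eqref{dual}. The square function of $\partial_2f\,\partial_1g$ is at most
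\[
\Big(\sum_J\sup_I|\partial_2f_R|^2\chi_R\Big)^{1/2}\Big(\sum_I\sup_J|\partial_1g_R|^2\chi_R\Big)^{1/2},
\]
and the two factors have $L^2$ norms $\lesssim\|f\|_2$ and $\lesssim\|g\|_2$ by Doob's inequality.

(2) Pairing in the second variable only,
\begin{multline*}
2|J|\kappa_J=2\pair{T\chi_{J_-}}{\chi_{J_+}}-2\pair{T\chi_{J_+}}{\chi_{J_-}}\\
+\pair{T\chi_{J_0\setminus J}}{r_J}-\pair{Tr_J}{\chi_{J_0\setminus J}}.
\end{multline*}
This only involves $K_2$, so $\|\kappa_J\|_{CZ}\lesssim1$ by \eqref{off}. The one-variable version of the argument for $M<\infty$ shows that the coefficients $a_I^\pm$ of $\kappa_J$ satisfy the Carleson condition and that its coefficients $\tau_I$ are bounded, with constants $\lesssim1$. The other variable is symmetric.

(3) The bound for $t^{22}$ follows from \eqref{approx} and Lemma \ref{unweight}. For $t^{12}$, the same two facts and \eqref{local} show that the sums $\sum_{I\subset I_*}t^{12}_{I\times J}r_I$, truncated at any generation, have $L^1$ norm $\lesssim|I_*|$. The dyadic John--Nirenberg inequality gives $\|t^{12}\|_{12}\lesssim1$, and $t^{21}$ is symmetric. For $t^{11}$ take $E=\tilde\Omega\cap Q_0$ in \eqref{local}. By \eqref{approx} and both cases of Lemma \ref{tail},
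\[
\Lambda_{Q_0}^\eps(b^\eps\chi_E,g)=\pair{T^\eps b^\eps}{g}+O(|\Omega|^{1/2}\|g\|_2).
\]
Now apply \eqref{BMO}.
\end{proof}

\section{Bi-parameter processes}\label{s:proc}

A \emph{process} is any sequence $X$ indexed by the rectangles in $Q_0$. Products and quotients of processes are taken rectangle by rectangle. For example, $bb'$ now means $R\mapsto\ave b_R\ave{b'}_R$. In each variable,
\begin{equation}\label{Leib}
\begin{split}
\partial(PX)&=\partial P\,\E X+\E P\,\partial X,\\
L(PX)&=LP\,\E X+P\,LX+\partial P\,\partial X .
\end{split}
\end{equation}

\subsection*{The test space}
Put $O^0=1$, $O^1=\partial$, $O^2=L$, and let $O^{ij}$ act as $O^i$ in the first variable and $O^j$ in the second. Let $\X$ consist of the processes that vanish when $I=I_0$ or $J=J_0$ and satisfy
\[
\|X\|=\sum_{p,q\in\{1,2\}}\|O^{pq}X\|^*_{pq}<\infty .
\]
The four sequences $O^{pq}X$ determine $X$ and can be prescribed freely. So a bounded functional on $\X$ has the form $\sum(t^{pq},O^{pq}X)$, and its norm is comparable to $\sum\|t^{pq}\|_{pq}$. We call the $t^{pq}$ its \emph{coefficients}. In one variable, the process with $\partial X=\delta_I$, $LX=0$ is the function $r_I$. The process with $\partial X=0$, $LX=\delta_I$ equals $1$ on the boxes strictly inside $I$ and $0$ elsewhere. The coefficients are found by evaluating on products of these \emph{elementary processes}.

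Let $u=(b^\eps)_\eps$, a $\C^4$ valued function, and put
\[
D_{12}=|\partial_{12}u|,\qquad D_i=(|\partial_iu|^2+D_{12}^2)^{1/2},\qquad D=D_{12}+D_1D_2 .
\]
These sequences are bounded, and $D\lesssim\min(D_1,D_2)$. By Bessel's inequality, and by \eqref{F2} applied to $u\chi_\Omega$,
\begin{equation}\label{F3}
\begin{gathered}
\|D_1\|_{12}+\|D_2\|_{21}+\|D\|_{11}\lesssim1,\\
\|\gamma D_1\|_{11}\lesssim\|\gamma\|_{21},\qquad\|\gamma D_2\|_{11}\lesssim\|\gamma\|_{12}
\end{gathered}
\end{equation}
for any sequence $\gamma$. Define weights by
\[
(\omega_{ij})_{0\le i,j\le2}=\begin{pmatrix}1&D_2&D_2^2\\ D_1&D&D_2D\\ D_1^2&D_1D&D^2\end{pmatrix}.
\]
Up to constants, they decrease in each index. Let
\[
\Gamma_{pq}X=\sum_{i,j=0}^2\omega_{(p-i)_+,(q-j)_+}|O^{ij}X| .
\]

\begin{prop}\label{Gamma}
For $p,q\in\{1,2\}$ we have $\|\Gamma_{pq}X\|^*_{pq}\lesssim\|X\|$.
\end{prop}

\begin{proof}
Let $\gamma$ be finitely supported with $\|\gamma\|_{pq}\le1$. We must bound each functional $X\mapsto(\gamma\,\omega_{(p-i)_+,(q-j)_+},O^{ij}X)$. By the definition of the norms of its coefficients, it suffices to test the following processes, in which $R_*=I_*\times J_*$.
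\begin{enumerate}
\item $X=g$, a Haar sum in $\Omega$.
\item $X=g$ when $J\subsetneq J_*$, and $X=0$ otherwise. Here $g=\varphi\otimes\chi_{J_*}$, where $\varphi$ is a finite sum $\sum_{I\subset I_*}x_Ir_I$. There is also the symmetric type.
\item $X=g$ when $I\subsetneq I_*$ and $J\subsetneq J_*$, and $X=0$ otherwise. Here $g=\chi_{R_*}$.
\end{enumerate}
In the last two cases put $\Omega=R_*$. We need
\[
(|\gamma|,\Gamma_{pq}X)\lesssim|\Omega|^{1/2}\|g\|_2 .
\]

Only rectangles $R\subset\Omega$ contribute. We have $\Gamma_{pq}X=\Gamma_{pq}g$ there, except on the edges $J=J_*$ or $I=I_*$ where $X$ was cut off. Let
\[
G=\Gamma_{11}g=D|g|+D_2|\partial_1g|+D_1|\partial_2g|+|\partial_{12}g| .
\]
Then $(1,G^2)\lesssim\|g\|_2^2$ by \eqref{F1}, \eqref{F2} and \eqref{F3}. Moreover
\[
\Gamma_{21}g\le D_1G+D|\partial_1g|,\qquad\Gamma_{12}g\le D_2G+D|\partial_2g|,\qquad\Gamma_{22}g=DG .
\]
So the required bound for $\Gamma_{pq}g$ follows from Cauchy--Schwarz, \eqref{F2} and \eqref{F3}.

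On an edge $J=J_*$ we have $\Gamma_{pq}X=D_1^{p-1}(D_1|g|+|\partial_1g|)$, and $\|\gamma D_1^{p-1}\|_{12}\lesssim1$. Cauchy--Schwarz and the one-parameter embedding give the bound. The other edge is symmetric. At the corner $R_*$ in case (3), $\Gamma_{pq}X=1$ and $|\gamma|\le1$.
\end{proof}

Put $\Gamma^+=\Gamma_{12}+\Gamma_{21}$. The sequence $\Gamma^+X$ dominates
\[
|L_1\partial_2X|,\quad|\partial_1L_2X|,\quad|L_1L_2X|,\quad D_i|\partial_{12}X|,\quad D_2|L_1X|,\quad D_1|L_2X| .
\]
By Proposition \ref{Gamma},
\begin{equation}\label{neg}
(|\gamma|,\Gamma^+X)\lesssim(\|\gamma\|_{12}+\|\gamma\|_{21})\|X\| .
\end{equation}

We also need the space $\X_2$ of processes $z$ that vanish when $I=I_0$ and have
\[
\|z\|_{(2)}=\|\partial_1z\|^*_{11}+\|L_1z\|^*_{21}<\infty .
\]
Both $\partial_2$ and $L_2$ map $\X$ boundedly into $\X_2$. Each $z\in\X_2$ equals $\partial_2X$ for some $X\in\X$ with $L_2X=0$ and $\|X\|=\|z\|_{(2)}$. The space $\X_1$ is defined symmetrically.

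\subsection*{Multipliers}
A \emph{multiplier} is a process $P=\phi(u)$, where $\phi$ is smooth on $\C^4=\R^8$. By pseudo-accretivity, the processes $b^\eps$ and $1/b^\eps$ and their products are multipliers. These are the only ones we use.

\begin{lem}\label{mult}
A multiplier satisfies $|O^{ij}P|\lesssim\omega_{ij}$, and multiplication by $P$ is bounded on $\X$, $\X_1$ and $\X_2$. If $z=\partial_2X$, then
\begin{equation}\label{first}
\partial_1(Pz)=P\,\partial_1z+\partial_1P\,z+O(\Gamma^+X).
\end{equation}
\end{lem}

\begin{proof}
The values of $P$ on the products of $I_-,I,I_+$ with $J_-,J,J_+$ are the values at $s,t\in\{-1,0,1\}$ of
\[
\phi(u+s\,\partial_1u+t\,\partial_2u+st\,\partial_{12}u).
\]
So $|O^{ij}P|$ is bounded by the supremum over $[-1,1]^2$ of the derivative $\partial_s^i\partial_t^j$ of this function. The chain rule gives $\omega_{ij}$. By \eqref{Leib}, it follows that
\[
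|O^{pq}(PX)|\lesssim\Gamma_{pq}X,\qquad|\partial_1(Pz)|\lesssim\Gamma_{11}X,\qquad|L_1(Pz)|\lesssim\Gamma_{21}X,
\]
and that \eqref{first} holds. Now apply Proposition \ref{Gamma}.
\end{proof}

\subsection*{The model on processes}
In one variable let $W(Y,X)_I=\frac12(Y_{I_-}X_{I_+}-Y_{I_+}X_{I_-})$. For functions $f,g$ we have $W(f,g)=f\partial g-g\partial f$, and hence
\[
\tau\,\partial f\,\partial g+a^+f\,\partial g+a^-g\,\partial f=\alpha\,\partial(fg)+\tau L(fg)+\kappa W(f,g).
\]
The right side makes sense with a process $X$ in place of $g$. Multiply it by $|I'|$ and sum over all boxes $I'$. For the two elementary processes attached to $I$, the result is $\Lambda_I(f,r_I)$ and $\Lambda_I(f,\chi_I)$ respectively. (In the second case the box $I$ itself contributes $|I|(\tau f+a^-\partial f)_I$, and each $I'\subsetneq I$ contributes $|I'|(a^-\partial f)_{I'}$.)

In two variables let $W_1,W_2$ act in one variable and $W_{12}$ in both. For a function $b$, expanding over the four children of $R$ gives
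\begin{align}
W_2(b,X)&=\partial_2(bX)-2\,\partial_2b\,\E_2X=2b\,\partial_2X-\partial_2(bX),\label{W2}\\
W_{12}(b,X)&=\partial_{12}(bX)-2\,\partial_1b\,\E_1\partial_2X-2\,\partial_2b\,\partial_1\E_2X .\label{W12}
\end{align}
Define
\begin{align*}
\Phi(Z)&=([\alpha\alpha],\partial_{12}Z)+([\alpha\tau],\partial_1L_2Z)+([\tau\alpha],L_1\partial_2Z)+([\tau\tau],L_1L_2Z),\\
\Psi_1(z)&=([\kappa\alpha],\partial_2z)+([\kappa\tau],L_2z),\\
\Psi_2(z)&=([\alpha\kappa],\partial_1z)+([\tau\kappa],L_1z).
\end{align*}
These functionals have norms $\lesssim M$ on $\X$, $\X_1$ and $\X_2$. With $b=b^\eps$ and $c=[\kappa\kappa]$, put
\begin{equation}\label{F}
\begin{split}
\mathcal F^\eps(X)={}&\Phi(bX)+\eps_1\Psi_1(W_1(b,X))+\eps_2\Psi_2(W_2(b,X))\\
&+\eps_1\eps_2(c,W_{12}(b,X)).
\end{split}
\end{equation}
By \eqref{W2}, \eqref{W12}, Proposition \ref{Gamma} and Lemma \ref{mult}, all the series converge absolutely and $\mathcal F^\eps$ is bounded on $\X$. The one-variable computation, applied in both variables, shows that its coefficients are $t_\eps^{pq}(b^\eps)$. So Proposition \ref{model}(3) gives
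\begin{equation}\label{test}
|\mathcal F^\eps(X)|\lesssim\|X\|\qquad(X\in\X),
\end{equation}
with a constant that does not involve $M$.

\section{Main theorem and the strategy}\label{s:main}

\begin{thm}\label{main}
Let $T$ be in Journ\'e's class with constant $A$, and assume a priori that $T$ and $T_1$ are bounded on $L^2(\R^n\times\R^m)$. Let $b^\eps$, $\eps\in\{\pm\}^2$, be any four pseudo-accretive functions. If \eqref{BMO} and \eqref{WB} hold, then
\[
\|T\|_{L^2\to L^2}+\|T_1\|_{L^2\to L^2}\le CA,
\]
where $C$ depends only on $n,m,\delta$ and $c_0$.
\end{thm}

Conversely, Lemma \ref{tail} shows that \eqref{BMO} and \eqref{WB} hold, for any choice of the $b^\eps$, with a constant controlled by the kernel constant and $\|T\|+\|T_1\|$.

Any finite set of rectangles lies in some $Q_0$, and Haar sums are dense in $L^2$. By Proposition \ref{model}(1) it is therefore enough to prove $M\lesssim1$. We know that $M$ is finite, and we will show that
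\begin{equation}\label{goal}
M\lesssim M^{1-\theta^2},\qquad\theta=1/20 .
\end{equation}
The terms of \eqref{F} fall into three cases, according to their symmetry in the two variables: symmetric/antisymmetric ($\Psi_1,\Psi_2$), antisymmetric/antisymmetric ($c$), and symmetric/symmetric ($\Phi$). The gain in the exponent comes from the following lemma, whose proof is postponed to Section \ref{s:sep}.

\begin{lem}[Separation lemma]\label{sep}
Let $\gamma\ge0$ satisfy $\|\gamma\|_{11}\lesssim M$ and $\|\gamma\|_{12}+\|\gamma\|_{21}\lesssim1$. Let
\[
|\nu_1|\lesssim\gamma D_1,\qquad|\nu_2|\lesssim\gamma D_2,\qquad|\nu_0|\lesssim\gamma D_1D_2 .
\]
Suppose that $\|x\|_{11}<\infty$, that $1\le B\le M$, and that
\[
|(x,\partial_{12}H)+(\nu_1,\partial_2H)+(\nu_2,\partial_1H)+(\nu_0,H)|\lesssim B\|H\|\qquad(H\in\X).
\]
Then $\|x\|_{11}\lesssim B^\theta M^{1-\theta}$.
\end{lem}

Below, a factor written $O(\cdot)$ in front of a test process or one of its differences stands for a sequence that does not depend on the test process.

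\section{Symmetric/Antisymmetric: $\Psi_1,\Psi_2$}\label{s:SA}

We first cancel $\Phi$ by comparing $T^\eps$ with its adjoint. Let $P^\eps=b^\eps b^{-\eps}$.

\begin{lem}\label{comm}
There are sequences $e_i^\eps=O(|c|D_i)$ such that, for $H\in\X$,
\[
|\eps_1\Psi_1(P^\eps\partial_1H)+\eps_2\Psi_2(P^\eps\partial_2H)+(e_1^\eps,\partial_2H)+(e_2^\eps,\partial_1H)|\lesssim\|H\| .
\]
\end{lem}

\begin{proof}
Write $b=b^\eps$ and $b'=b^{-\eps}$. By \eqref{test} and Lemma \ref{mult},
\[
\mathcal F^\eps(b'H)-\mathcal F^{-\eps}(bH)=O(\|H\|).
\]
The terms with $\Phi$ cancel. The argument of $\eps_2\Psi_2$ is
\[
W_2(b,b'H)+W_2(b',bH)=2(P^\eps-\partial_2b\,\partial_2b')\,\partial_2H .
\]
For $z=\partial_2b\,\partial_2b'\,\partial_2H$, the rules \eqref{Leib} give $|\partial_1z|\lesssim\Gamma_{12}H$ and $|L_1z|\lesssim\Gamma_{22}H$. So $\Psi_2(z)=O(\|H\|)$ by Propositions \ref{model}(2) and \ref{Gamma}. The term with $\Psi_1$ is symmetric.

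Index the children of $R$ by signs $s,t$. Then
\[
W_{12}(b,b'H)-W_{12}(b',bH)=\tfrac14\sum_{s,t}st\,(b_{-s,-t}b'_{s,t}-b'_{-s,-t}b_{s,t})H_{s,t}.
\]
The bracket is odd in $(s,t)$, so it equals $se_1+te_2$. Substituting
\[
b_{s,t}=b+s\,\partial_1b+t\,\partial_2b+st\,\partial_{12}b,
\]
and likewise for $b'$, shows that $e_i=O(D_i)$. The sum is therefore $e_1\E_1\partial_2H+e_2\partial_1\E_2H$. After pairing with $c$, the operators $\E_i$ may be dropped, by \eqref{neg} and Proposition \ref{model}(2).
\end{proof}

The case $\eps=(+,+)$ puts $\Psi_1$ and $\Psi_2$ in a normal form. Write $P=P^{++}$ and $e_i=e_i^{++}$.

\begin{prop}\label{normal}
There are sequences $k_1,k_2$ with $\|k_1+k_2\|_{11}\lesssim1$ such that $\gamma=|c|+|k_1|+|k_2|$ satisfies the hypotheses of Lemma \ref{sep}, and
\begin{equation}\label{nf}
\begin{split}
\Psi_2(z)&=(k_2/P,\partial_1z)+(O(\gamma D_1),z)+O(\|z\|_{(2)}),\\
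\Psi_1(z)&=(k_1/P,\partial_2z)+(O(\gamma D_2),z)+O(\|z\|_{(1)}).
\end{split}
\end{equation}
\end{prop}

\begin{proof}
The functionals
\[
\Theta_2(z)=\Psi_2(Pz)+(e_1,z),\qquad\Theta_1(z)=\Psi_1(Pz)+(e_2,z)
\]
have norms $\lesssim M$ on $\X_2$ and $\X_1$. Hence
\[
\Theta_2(z)=(k_2,\partial_1z)+(k_2',L_1z),\qquad\Theta_1(z)=(k_1,\partial_2z)+(k_1',L_2z),
\]
with $\|k_i\|_{11}\lesssim M$. Lemma \ref{comm} says that $\Theta_1(\partial_1H)+\Theta_2(\partial_2H)=O(\|H\|)$. Reading off the coefficients,
\[
\|k_1+k_2\|_{11}+\|k_1'\|_{12}+\|k_2'\|_{21}\lesssim1 .
\]

Next, by \eqref{Leib},
\[
|\partial_1(PL_2H)|+D_1|L_2H|\lesssim\Gamma_{12}H,\qquad|L_1(PL_2H)|\lesssim\Gamma_{22}H .
\]
So Proposition \ref{model}(2) gives $\Theta_2(L_2H)=O(\|H\|)$, and hence $\|k_2\|_{12}\lesssim1$. Symmetrically, $\|k_1\|_{21}\lesssim1$. Since $\|k_1+k_2\|_{11}\lesssim1$, both sequences satisfy both bounds. Thus $\gamma$ is as claimed.

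Finally,
\[
\Psi_2(z)=(k_2,\partial_1(z/P))+(k_2',L_1(z/P))-(e_1/P,z).
\]
The middle term is $O(\|z\|_{(2)})$. Applying \eqref{first} and \eqref{neg} to the first term gives \eqref{nf}. The formula for $\Psi_1$ is symmetric.
\end{proof}

Now take $\eps=(+,-)$ in Lemma \ref{comm} and substitute \eqref{nf}. By \eqref{first} and \eqref{neg},
\[
\Big(\frac{P^{+-}}P(k_1-k_2),\partial_{12}H\Big)+(O(\gamma D_1),\partial_2H)+(O(\gamma D_2),\partial_1H)=O(\|H\|).
\]
The separation lemma with $B=1$ gives $\|k_1-k_2\|_{11}\lesssim M^{1-\theta}$, and therefore
\begin{equation}\label{kbound}
\|k_1\|_{11}+\|k_2\|_{11}\lesssim M^{1-\theta}.
\end{equation}

\section{Antisymmetric/Antisymmetric: $c$}\label{s:AA}

Let $H\in\X$ and $X^\eps=H/b^\eps$, so that $\|X^\eps\|\lesssim\|H\|$. The terms with $\Phi$ cancel in $\sum_\eps\eps_1\eps_2\mathcal F^\eps(X^\eps)$. By \eqref{test},
\begin{equation}\label{four}
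\Psi_1(z_1)+\Psi_2(z_2)+\sum_\eps(c,W_{12}(b^\eps,X^\eps))=O(\|H\|),
\end{equation}
where
\[
z_1=\sum_\eps\eps_2W_1(b^\eps,X^\eps),\qquad z_2=\sum_\eps\eps_1W_2(b^\eps,X^\eps).
\]

By \eqref{W2} and $\sum_\eps\eps_1=0$, we have $\|z_2\|_{(2)}\lesssim\|H\|$ and
\[
z_2=-2\sum_\eps\eps_1\,\partial_2b^\eps\,\E_2X^\eps=O(D_2)H+\sum_\eps O(1)L_2X^\eps .
\]
Since $D_1|L_2X^\eps|\le\Gamma^+X^\eps$, it follows from \eqref{nf}, \eqref{kbound} and \eqref{neg} that
\[
\Psi_2(z_2)=(O(\gamma D_1D_2),H)+O(M^{1-\theta}\|H\|).
\]
The same holds for $\Psi_1(z_1)$.

By \eqref{Leib}, $\partial_2X^\eps=O(1)\partial_2H+O(D_2)(H+L_2H)$, and similarly for $\partial_1X^\eps$. So \eqref{W12} gives
\begin{multline*}
W_{12}(b^\eps,X^\eps)=\partial_{12}H+O(D_1)\partial_2H+O(D_2)\partial_1H+O(D_1D_2)H\\
+O(\Gamma^+H+\Gamma^+X^\eps).
\end{multline*}
Insert these formulas in \eqref{four} and use \eqref{neg}. We obtain the hypothesis of the separation lemma with $x=4c$ and $B=M^{1-\theta}$. Hence $\|c\|_{11}\lesssim M^{1-\theta^2}$. Together with \eqref{kbound}, this gives
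\begin{equation}\label{gbound}
\|\gamma\|_{11}\lesssim M^{1-\theta^2}.
\end{equation}

\section{Symmetric/Symmetric: $\Phi$}\label{s:SS}

If $z=\partial_2X$, then $|\partial_1z|+D_1|z|\le\Gamma_{11}X$. So \eqref{nf}, \eqref{gbound} and Proposition \ref{Gamma} show that $\Psi_2$ has norm $\lesssim M^{1-\theta^2}$ on $\X_2$. The same holds for $\Psi_1$ on $\X_1$. Now solve \eqref{F} for $\Phi$, with $\eps=(+,+)$ and $X=H/b^{++}$. By \eqref{test},
\[
|\Phi(H)|\lesssim M^{1-\theta^2}\|H\| .
\]
The nine sequences in the definition of $M$ are $c$ and the coefficients of $\Phi,\Psi_1,\Psi_2$. Thus \eqref{goal} holds. This proves Theorem \ref{main}, subject to the separation lemma.

\section{Proof of the separation lemma}\label{s:sep}

We use two one-variable facts. The first is the discrete energy inequality
\begin{equation}\label{Ito}
|\partial F|^2\le L(|F|^2)+2|F||LF| .
\end{equation}
The second is telescoping. The sum of $|I|\,LF_I$ over the first $N$ generations in $I_*$ equals $\sum|I|F_I-|I_*|F_{I_*}$, the last sum being over the next generation.

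\subsection*{The terms with $\nu_1$ and $\nu_2$}
By \eqref{neg}, we may replace the given functional by $\mathcal G+\mathcal N_1+\mathcal N_2$, where
\begin{gather*}
\mathcal G(H)=(x,\partial_{12}H)+(\nu_0,\E_1\E_2H),\\
\mathcal N_1(H)=(\nu_1,\E_1\partial_2H),\qquad\mathcal N_2(H)=(\nu_2,\partial_1\E_2H).
\end{gather*}
Put
\[
Y_R=\frac1{|R|}\sum_{R'\subset R}|R'|(\nu_0)_{R'},\qquad U_{I\times J}=\frac1{|I|}\sum_{I'\subset I}|I'|(\nu_1)_{I'\times J}.
\]
Evaluate on elementary processes. For $\mathcal G+\mathcal N_1+\mathcal N_2$, the coefficient of $L_1L_2H$ is $Y$ and that of $L_1\partial_2H$ is $U+\partial_2Y$. Also
\[
\mathcal N_1(H)=(\partial_1U,\partial_{12}H)+(U,L_1\partial_2H).
\]
In particular $|Y|\lesssim B$ and $\|U+\partial_2Y\|_{21}\lesssim B$.

For fixed $I$, Cauchy--Schwarz and \eqref{F3} give
\[
\sum_{J\subset J_*}|J||L_2Y_{I\times J}|\le\frac1{|I|}\sum_{R\subset I\times J_*}|R||(\nu_0)_R|\lesssim M|J_*| .
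\]
Summing \eqref{Ito} in the second variable yields $\|\partial_2Y\|_{21}^2\lesssim B^2+BM$. Hence $\|U\|_{21}\lesssim(BM)^{1/2}$.

Next, $L_1U=-\nu_1$. Fix $\Omega$, and for each $J$ sum \eqref{Ito} in the first variable, below the maximal $I_*$ with $I_*\times J\subset\Omega$. The boundary term at generation $N$ tends to zero. Indeed, $\|\gamma\|_{12}\lesssim1$ implies
\[
|I||U_{I\times J}|^2\lesssim\sum_{I'\subset I}|I'|(D_1)_{I'\times J}^2,
\]
and the sum of the latter terms over all $I'$ converges. Therefore, by \eqref{F3},
\[
\sum_{R\subset\Omega}|R||\partial_1U|^2\lesssim\sum_{R\subset\Omega}|R|\,\gamma\,|U|D_1\lesssim M(BM)^{1/2}|\Omega| .
\]
So $\mathcal N_1$ has norm $\lesssim B':=B^{1/4}M^{3/4}$, and by symmetry so does $\mathcal N_2$. Hence so does $\mathcal G$. By \eqref{neg} once more,
\begin{equation}\label{left}
|(x,\partial_{12}H)+(\nu_0,\E_1H)|\lesssim B'\|H\| .
\end{equation}

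\subsection*{The term with $\nu_0$}
Let $g$ be a Haar sum in $\Omega$, let $\lambda\ge1$, and put $q=|\partial_1u|^2$. We construct a damped version of $g$, which has the same double differences but is small where $u$ varies. Let $Z=0$ when $I=I_0$, and define recursively
\[
\tilde Z=\frac Z{1+\lambda q},\qquad Z_{I_\pm\times J}=\tilde Z_{I\times J}\pm\partial_1g_{I\times J}.
\]
Then $\E_1Z=\tilde Z$ and $\partial_1Z=\partial_1g$. The process $Z$ vanishes when $J=J_0$, and all the $O^{ij}Z$ vanish unless $R\subset\Omega$.

The value $\tilde Z_{I\times J}$ is a sum of the increments of $g$ along the ancestors of $I$, with monotone weights in $[0,1]$. Abel summation shows that $\tilde Z$ is $O(G_R)$ at $R$ and at $I\times J_\pm$, where $G_R=\inf_R\Mx g$. By \eqref{F1},
\[
(D_{12}^2,G^2)\lesssim\|g\|_2^2 .
\]
We claim that
\begin{equation}\label{damp}
\big(q|\partial_2u|^2,|\tilde Z|^2\big)\lesssim\lambda^{-1}\|g\|_2^2,\qquad\|Z\|\lesssim\lambda^2|\Omega|^{1/2}\|g\|_2 .
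\end{equation}
We use the following consequence of telescoping three times. If $F\ge0$ vanishes when $I=I_0$, and $L_1F\le s-t$ with $s,t\ge0$, then $(1,t)\le(1,s)$.

First take $F=|\partial_2u|^2|Z|^2$. Averaging over the halves of $I$ gives
\[
\E_1F\le|\partial_2u|^2|\tilde Z|^2+C(D_2^2|\partial_1g|^2+D_{12}^2G^2),
\]
whereas $F\ge(1+2\lambda q)|\partial_2u|^2|\tilde Z|^2$. With \eqref{F2}, this proves the first bound in \eqref{damp}.

For the second bound, note that $\partial_{12}Z=\partial_{12}g$ and $\partial_1L_2Z=0$. It remains to estimate $L_1\partial_2Z$ and $L_1L_2Z$. We have
\[
\E_2q=D_1^2,\qquad L_2q=D_{12}^2,\qquad|\partial_2q|\le2D_1D_{12}.
\]

Let $y=\partial_2Z$ and $\tilde y=\E_1y=\partial_2\tilde Z$. Applying $\partial_2$ to $Z=\tilde Z+\lambda q\tilde Z$ gives
\[
y=(1+\lambda D_1^2)\tilde y+\lambda\,O(D_1D_{12}G).
\]
Consequently
\[
|y|^2\ge(1+\lambda D_1^2)|\tilde y|^2-C\lambda^3D_{12}^2G^2 .
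\]
On the other hand, $\E_1|y|^2=|\tilde y|^2+|\partial_{12}g|^2$. Taking $F=|y|^2$, we get
\[
(D_1^2,|\tilde y|^2)\lesssim\lambda^2\|g\|_2^2 .
\]
Since $|L_1\partial_2Z|=|\tilde y-y|\lesssim\lambda D_1(D_1|\tilde y|+D_{12}G)$, Cauchy--Schwarz over $R\subset\Omega$ and \eqref{F3} give
\[
\|L_1\partial_2Z\|^*_{21}\lesssim\lambda^2|\Omega|^{1/2}\|g\|_2 .
\]

Finally, let $z=L_2Z$ and $\tilde z=\E_1z=L_2\tilde Z$. Applying $L_2$ to the same identity gives
\[
z=(1+\lambda D_1^2)\tilde z+\lambda e,\qquad e=D_{12}^2\tilde Z+\partial_2q\,\tilde y .
\]
By the previous bounds, $(1,|e|)\lesssim\lambda|\Omega|^{1/2}\|g\|_2$. As $\partial_1z=0$, we have $\E_1|z|=|\tilde z|$. Taking $F=|z|$ gives $(D_1^2,|\tilde z|)\le(1,|e|)$. Hence
\[
\|L_1L_2Z\|^*_{22}=(1,|\tilde z-z|)\le2\lambda(1,|e|)\lesssim\lambda^2|\Omega|^{1/2}\|g\|_2,
\]
and \eqref{damp} is proved.

\subsection*{Conclusion}
Choose $g=\sum\overline{x_R}\,r_R$, the sum being over any finite set of rectangles in $\Omega$. Then $(x,\partial_{12}Z)=\|g\|_2^2$. We have
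\[
D_1D_2\le|\partial_1u||\partial_2u|+D_{12}(D_1+D_2).
\]
Also $\|\gamma\|_{11}\lesssim M$, and $\|\gamma(D_1+D_2)\|_{11}\lesssim1$ by \eqref{F3}. So Cauchy--Schwarz and \eqref{damp} give
\[
|(\nu_0,\tilde Z)|\lesssim(\lambda^{-1/2}M+1)|\Omega|^{1/2}\|g\|_2 .
\]
Take $H=Z$ in \eqref{left}. Since $\Omega$ and the finite set were arbitrary,
\[
\|x\|_{11}\lesssim\lambda^2B^{1/4}M^{3/4}+\lambda^{-1/2}M .
\]
For $\lambda=(M/B)^{1/10}$, both terms equal $B^{1/20}M^{19/20}$. This proves Lemma \ref{sep}, and with it Theorem \ref{main}. \qed

\begin{thebibliography}{AHMTT}

\bibitem[AHMTT]{AHMTT} P. Auscher, S. Hofmann, C. Muscalu, T. Tao and C. Thiele, \emph{Carleson measures, trees, extrapolation, and $T(b)$ theorems}, Publ. Mat. 46 (2002), 257--325.

\bibitem[AY]{AY} P. Auscher and Q. X. Yang, \emph{BCR algorithm and the $T(b)$ theorem}, arXiv:math/0702282.

\bibitem[Be]{Be} A. Bernard, \emph{Espaces $H^1$ de martingales \`a deux indices. Dualit\'e avec les martingales de type BMO}, Bull. Sci. Math. 103 (1979), 297--303.

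\bibitem[Bez]{Bez} O. Beznosova, \emph{Perfect dyadic operators: weighted $T(1)$ theorem and two weight estimates}, arXiv:1602.02329.

\bibitem[CX]{CX} M. Cao and Q. Xue, \emph{Non-homogeneous $Tb$ theorem for bi-parameter $g$-function}, arXiv:1604.07037.

\bibitem[CF]{CF} S.-Y. A. Chang and R. Fefferman, \emph{A continuous version of duality of $H^1$ with BMO on the bidisc}, Ann. of Math. 112 (1980), 179--201.

\bibitem[CJS]{CJS} R. Coifman, P. Jones and S. Semmes, \emph{Two elementary proofs of the $L^2$ boundedness of Cauchy integrals on Lipschitz curves}, J. Amer. Math. Soc. 2 (1989), 553--564.

\bibitem[DJS]{DJS} G. David, J.-L. Journ\'e and S. Semmes, \emph{Op\'erateurs de Calder\'on--Zygmund, fonctions para-accr\'etives et interpolation}, Rev. Mat. Iberoamericana 1 (1985), no. 4, 1--56.

\bibitem[Fe]{Fe} R. Fefferman, \emph{Calder\'on--Zygmund theory for product domains: $H^p$ spaces}, Proc. Nat. Acad. Sci. U.S.A. 83 (1986), 840--843.

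\bibitem[Gr]{Gr} A. Grau de la Herr\'an, \emph{Comparison of $T1$ conditions for multiparameter operators}, arXiv:1403.7968.

\bibitem[HLL]{HLL} Y. Han, M.-Y. Lee and C.-C. Lin, \emph{$Tb$ theorem on product spaces}, arXiv:1305.4037.

\bibitem[HM]{HM} T. Hyt\"onen and H. Martikainen, \emph{Non-homogeneous $T1$ theorem for bi-parameter singular integrals}, arXiv:1209.4473.

\bibitem[Jo]{Jo} J.-L. Journ\'e, \emph{Calder\'on--Zygmund operators on product spaces}, Rev. Mat. Iberoamericana 1 (1985), no. 3, 55--91.

\bibitem[Jo2]{Jo2} J.-L. Journ\'e, \emph{A covering lemma for product spaces}, Proc. Amer. Math. Soc. 96 (1986), 593--598.

\bibitem[LLL]{LLL} M.-Y. Lee, J. Li and C.-C. Lin, \emph{Product Hardy spaces associated with para-accretive functions and $Tb$ theorem}, New York J. Math. 25 (2019), 1438--1484.

\bibitem[Ma]{Ma} H. Martikainen, \emph{Representation of bi-parameter singular integrals by dyadic operators}, Adv. Math. 229 (2012), 1734--1761.

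\bibitem[MM]{MM} A. McIntosh and Y. Meyer, \emph{Alg\`ebres d'op\'erateurs d\'efinis par des int\'egrales singuli\`eres}, C. R. Acad. Sci. Paris 301 (1985), 395--397.

\bibitem[Ou]{Ou} Y. Ou, \emph{A $T(b)$ theorem on product spaces}, arXiv:1305.1691.

\bibitem[PV]{PV} S. Pott and P. Villarroya, \emph{A $T(1)$ theorem on product spaces}, arXiv:1105.2516.

\end{thebibliography}

\end{document}
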